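\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

\title[The 1-level density of Rankin-Selberg $L$-functions]{A short proof of the 1-level density theorem for Rankin-Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shashkov's theorem on the low lying zeros of $L(s,f\ot g)$, where $f$ and $g$ run over the newforms of fixed even weights $k_1,k_2$ and a common prime level $N\to\infty$. Under the Generalized Riemann Hypothesis, we show that the 1-level density is symplectic for test functions $\phi$ with $\supp\hphi\subset(-\frac54,\frac54)$. This is Shashkov's range when $k_1\ne k_2$, and it improves the range $(-\frac{29}{28},\frac{29}{28})$ when $k_1=k_2$. One argument covers both cases. The products of Kloosterman sums are handled by orthogonality, and the secondary term comes from the trapezoid rule. The contribution of the poles is never computed, because the trivial bound for the sum over zeros forces it to cancel.
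\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Random matrices have served as a model for the zeros of $L$-functions since Montgomery's work on pair correlation \cite{Mon}. Katz and Sarnak \cite{KS} conjectured that in a natural family, the zeros nearest to $s=1/2$ are distributed like the eigenvalues nearest to $1$ in a classical compact group determined by the family. The basic test of this conjecture is the 1-level density. Iwaniec, Luo and Sarnak \cite{ILS} computed it for holomorphic newforms, in a range where the Kloosterman sums in the Petersson formula contribute to the main term.

We consider convolutions of two such families. Let $H_k^*(N)$ be the set of normalized newforms of weight $k$ on $\Gamma_0(N)$. Fix even integers $k_1,k_2\ge2$, and for a prime $N$ put $H(N)=H_{k_1}^*(N)\times H_{k_2}^*(N)$. By a \emph{test function} we mean an even Schwartz function $\phi$ for which $\hphi(y)=\int\phi(x)e^{-2\pi ixy}\,dx$ has compact support. Define
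\begin{equation}
D(f\ot g;\phi)=\sum_{\gamma}\phi\left(\frac{\gamma\log R}{2\pi}\right),
\qquad
\cD_N(\phi)=\frac1{|H(N)|}\sum_{(f,g)\in H(N)}D(f\ot g;\phi),
\end{equation}
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,f\ot g)$. The analytic conductor $R$ is $(k_1^2-k_2^2)^2N^2$ if $k_1\ne k_2$ and $k_1^2N^2$ if $k_1=k_2$. Throughout, GRH means the Riemann hypothesis for Dirichlet $L$-functions (including $\zeta$) and for $L(s,f\ot g)$, $L(s,\sym^2f)$ and $L(s,\sym^2g)$ with $(f,g)\in H(N)$.

Due\~nez and Miller \cite{DM} showed that convolutions of two orthogonal families have symplectic symmetry. The expected limit of $\cD_N(\phi)$ is therefore
\begin{equation}\label{eq:W}
\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx=\hphi(0)-\int_0^1\hphi(y)\,dy,
\qquad W(Sp)(x)=1-\frac{\sin2\pi x}{2\pi x}.
\end{equation}
The cutoff at $y=1$ means that a new term must be found once the support of $\hphi$ leaves $[-1,1]$. Shashkov \cite[Theorem 1.2]{Sha} found this term. That theorem establishes the limit \eqref{eq:W} for $\supp\hphi\subset(-5/4,5/4)$ when $k_1\ne k_2$, and for $\supp\hphi\subset(-29/28,29/28)$ when $k_1=k_2$, where the poles of the functions $L(s,f\ot f)$ cause a loss. It assumes GRH as above, and also for $L(s,\sym^2f\ot\sym^2g)$. We give a shorter proof of the following statement, which contains it.

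\begin{thm}\label{thm:main}
Assume GRH. Let $k_1,k_2\ge2$ be even integers, equal or not, and let $\phi$ be a test function with $\supp\hphi\subset(-5/4,5/4)$. As $N\to\infty$ through the primes,
\begin{equation}
\cD_N(\phi)=\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx+O\left(\frac1{\log N}\right).
\end{equation}
\end{thm}

\begin{rem}
The paper \cite{Sha} also treats unequal levels and growing weights, with support inside $(-1,1)$. There the Kloosterman terms are simply bounded in absolute value, and we have nothing to add.
\end{rem}

The outline of our proof is that of \cite{Sha}, which builds on \cite{ILS}: apply the Petersson formula to both forms, and sum over primes using GRH for Dirichlet $L$-functions. We also use Shashkov's observation that averaging modulo $N$ singles out the terms whose two Bessel functions have the same argument. The three longest steps of \cite{Sha} are replaced as follows.

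\begin{enumerate}
\item \emph{Kloosterman sums.} In \cite[Section 6]{Sha} their product is expanded explicitly in Dirichlet characters. This calls for Weil's bound for multiplicative character sums, and for identities involving imprimitive Gauss sums and correlations of Ramanujan sums. We bound all the coefficients at once by Parseval's identity, and compute only the mean value, one prime at a time.
\item \emph{The secondary term.} In \cite[Section 7]{Sha} it is extracted by contour integration, from the Mellin transform of a product of Bessel functions and the functional equation of $\zeta$. We obtain it as the endpoint correction in the trapezoid rule.
\item \emph{The poles.} In \cite[Section 8]{Sha} the argument is repeated for $k_1=k_2$ with a longer truncation, and a residue is matched with the polar term through an Euler product identity. We note only that both are multiples of $\phi(\log R/4\pi i)$, with coefficients independent of $\phi$. The bound $\cD_N\ll\log N$, applied to a second test function, then shows that they cancel. This is what removes the loss for equal weights.
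\end{enumerate}

Several of these devices have precedents. We approximate the natural average by a weighted one \emph{before} applying the explicit formula, as in the first version of the paper of Iwaniec, Luo and Sarnak \cite[Section 2.3]{ILS99}; see also \cite{KM}. The same section of \cite{ILS99} rescales an integral so that the sum over moduli falls on the test function. An endpoint term like ours produces the secondary term for quadratic Dirichlet $L$-functions \cite{OS}. Cho, Fiorilli, Lee and S\"odergren \cite{CFLS} compare a growing term in a 1-level density with what GRH permits, in order to prove omega results for cubic fields. No result of \cite{Sha} is used in our proof.

The standard positivity argument of \cite{ILS} turns Theorem \ref{thm:main} into a non-vanishing result. For $k_1\ne k_2$ it is in \cite{Sha}, and for $k_1=k_2$ it improves the constant $645/841$ given there.

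\begin{corr}\label{cor:nonvanishing}
Assume GRH. For all even $k_1,k_2\ge2$, the proportion of $(f,g)\in H(N)$ with $L(1/2,f\ot g)\ne0$ is at least $21/25-o(1)$ as $N\to\infty$ through the primes.
\end{corr}

The paper is arranged as follows. Sections \ref{sec:prelim} and \ref{sec:explicit} collect the standard results that we quote. Section \ref{sec:applying} reduces the problem to one sum over primes, which is simplified in Section \ref{sec:kloosterman} and evaluated in Section \ref{sec:secondary}. Section \ref{sec:poles} disposes of the poles and proves Theorem \ref{thm:main} and Corollary \ref{cor:nonvanishing}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the classical facts that we need.

\subsection{Notation}
Fix $0<\epsilon<1/20$, and set
\begin{equation}\label{eq:parameters}
\sigma=\tfrac54-5\epsilon,\qquad Y=N^\epsilon,\qquad \cL=\tfrac12\log R=\log N+O(1).
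\end{equation}
From now on $\phi$ is any test function with $\supp\hphi\subset(-\sigma,\sigma)$. Each $\phi$ in Theorem \ref{thm:main} has this property for small $\epsilon$. The prime $N$ is large, $k$ stands for $k_1$ or $k_2$, and implied constants depend only on $k_1,k_2,\epsilon,\phi$. The letters $p,\ell$ denote primes, $\tau$ is the divisor function, $\delta(\cdot,\cdot)$ is the Kronecker delta, and $e(x)=e^{2\pi ix}$.

For $u>0$ put $G(u)=\hphi(\log u/\cL)$. This function is supported in $[R^{-\sigma/2},R^{\sigma/2}]$, and
\begin{equation}\label{eq:G}
G(u)\ll1,\qquad |uG'(u)|+|u^2G''(u)|\ll\cL^{-1}.
\end{equation}
The poles will contribute multiples of
\begin{equation}\label{eq:Pi}
\Pi(\phi):=\phi\left(\frac{\log R}{4\pi i}\right)=\int_{-\infty}^\infty\hphi(y)R^{y/2}\,dy=\frac1\cL\int_0^\infty G(u)\,du.
\end{equation}

\begin{defn}[Mean values]
If $F:\mathbb Z\to\mathbb C$ has period $q$, then $\mean F$ is the average of $F$ over the $\varphi(q)$ reduced residue classes modulo $q$. It does not depend on the choice of period. By the Chinese remainder theorem, $\mean{F_1F_2}=\mean{F_1}\mean{F_2}$ when $F_1$ and $F_2$ have coprime periods.
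\end{defn}

\begin{defn}[Kloosterman and Ramanujan sums]
With $x$ running over the reduced classes modulo $q$ and $x\bar x\equiv1$, put
\[
S(n,a;q)=\sideset{}{^*}\sum_{x\,(q)}e\left(\frac{n\bar x+ax}q\right),
\qquad
c_q(n)=\sideset{}{^*}\sum_{x\,(q)}e\left(\frac{nx}q\right).
\]
\end{defn}

The sum $c_q(n)$ depends only on $(n,q)$, and $c_q(1)=\mu(q)$. Twisted multiplicativity and Weil's bound \cite[(1.59) and Corollary 11.12]{IK} state that
\begin{gather}
S(n,a;qu)=S(n\bar u^2,a;q)\,S(n\bar q^2,a;u)\quad\text{if }(q,u)=1,\label{eq:twisted}\\
|S(n,a;q)|\le\tau(q)(n,a,q)^{1/2}q^{1/2}.\label{eq:Weil}
\end{gather}
Since $k\ge2$ is even, the Bessel function satisfies \cite{Wat}
\begin{gather}
|J_{k-1}(t)|+|tJ_{k-1}'(t)|\ll t\qquad(t>0),\label{eq:Jsmall}\\
i^kJ_{k-1}(t)=\sqrt{\frac2{\pi t}}\cos\left(t+\frac\pi4\right)+O(t^{-3/2})\qquad(t\ge1).\label{eq:Jlarge}
\end{gather}

\subsection{Cusp forms}
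The normalized Hecke eigenvalues $\lambda_f(n)$ of a newform are real, and $|\lambda_f(n)|\le\tau(n)$ by Deligne's theorem. For $f\in H_k^*(N)$ we have $\lambda_f(N)^2=1/N$. For $p\ne N$ we write $\lambda_f(p)=\alpha_f(p)+\alpha_f(p)^{-1}$ with $|\alpha_f(p)|=1$, so that $\alpha_f(p)^2+\alpha_f(p)^{-2}=\lambda_f(p^2)-1$. By \cite[Corollary 2.14]{ILS},
\begin{equation}\label{eq:dimension}
|H_k^*(N)|=\frac{(k-1)N}{12}+O(N^{2/3}).
\end{equation}

\subsection{Petersson trace formula}
For a newform $f$ of weight $k$ and level $M\in\{1,N\}$, let
\[
Z(s,f)=\sum_{n\ge1}\frac{\lambda_f(n^2)}{n^s}=\frac{L(s,\sym^2f)}{L(2s,\chi_0)},
\qquad
Z_N(s,f)=\sum_{j\ge0}\frac{\lambda_f(N^{2j})}{N^{js}},
\]
where $\chi_0$ is the principal character modulo $M$. The function $L(s,\sym^2f)$ is entire and non-zero at $s=1$, and $Z_N(1,f)=1+O(1/N)$. Put
\[
\omega_f=\frac{12}{(k-1)N}\,\frac{Z_N(1,f)}{Z(1,f)}.
\]
In terms of newforms, Petersson's formula reads as follows.

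\begin{lemma}[\cite{ILS}, Proposition 2.1 and Lemma 2.7]\label{lem:Petersson}
If $m,n\ge1$ and $N\nmid mn$, then
\[
\sum_{f\in H_k^*(N)\cup H_k^*(1)}\omega_f\lambda_f(m)\lambda_f(n)
=\delta(m,n)+2\pi i^k\sum_{b\ge1}\frac{S(m,n;bN)}{bN}J_{k-1}\left(\frac{4\pi\sqrt{mn}}{bN}\right).
\]
\end{lemma}

\section{The explicit formula}\label{sec:explicit}

In this section we pass from zeros to primes for a single pair $(f,g)\in H(N)$.

\subsection{Convolution $L$-functions}
The function $L(s,f\ot g)$ is an Euler product of factors $(1-\alpha p^{-s})^{-1}$. At $p\ne N$ the local roots $\alpha$ are the four numbers $\alpha_f(p)^{\pm1}\alpha_g(p)^{\pm1}$. At $p=N$ they are $\lambda_f(N)\lambda_g(N)$ and $N\lambda_f(N)\lambda_g(N)=\pm1$. (The last root is omitted in \cite{Sha}. Its factor has no zero or pole in $\Re s>0$, so $D(f\ot g;\phi)$ is the same in both conventions.) By Rankin-Selberg theory \cite{Li}, the function
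\[
\left(\frac N{4\pi^2}\right)^s\Gamma\left(s+\frac{|k_1-k_2|}2\right)\Gamma\left(s+\frac{k_1+k_2}2-1\right)L(s,f\ot g)
\]
is invariant under $s\mapsto1-s$. It is entire if $f\ne g$. If $f=g$, its only singularities are simple poles at $0$ and $1$.

\subsection{Explicit formula}
We need an identity and a crude upper bound.

\begin{prop}\label{prop:explicit}
Assume GRH. Uniformly for $(f,g)\in H(N)$,
\begin{align}\label{eq:explicit}
D(f\ot g;\phi)&=\hphi(0)+2\delta(f,g)\Pi(\phi)-\sum_{p\ne N}\lambda_f(p)\lambda_g(p)\frac{G(\sqrt p)\log p}{\cL\sqrt p}\\
&\qquad-\sum_{p\ne N}(\lambda_f(p^2)-1)(\lambda_g(p^2)-1)\frac{G(p)\log p}{\cL p}+O(\cL^{-1}),\notag
\end{align}
and
\begin{equation}\label{eq:trivial}
D(f\ot g;\phi)\ll\log N.
\end{equation}
\end{prop}

\begin{proof}
Apply the explicit formula \cite[Theorem 5.12]{IK}. The conductor and gamma factors give $\hphi(0)+O(\cL^{-1})$, and each pole gives $\Pi(\phi)$. A prime power $p^\nu$ gives $-\cL^{-1}p^{-\nu/2}G(p^{\nu/2})\log p$ times the sum of the $\nu$th powers of the local roots. These roots have modulus at most $1$, so the terms with $\nu\ge3$ or $p=N$ total $O(\cL^{-1})$. This proves \eqref{eq:explicit}.

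There are $O(\log(N(|T|+2)))$ zeros with $|\gamma-T|\le1$ \cite[Proposition 5.7]{IK}. Every $\gamma$ is real and $\phi$ is a Schwartz function, so \eqref{eq:trivial} follows.
\end{proof}

\section{Applying the Petersson formula}\label{sec:applying}

In this section we average \eqref{eq:explicit} over the family. The result involves the sums
\begin{gather}
\Delta_k(n)=2\pi i^k\sum_{m\le Y}\sum_{b\ge1}\frac{S(m^2,n;bN)}{mbN}J_{k-1}\left(\frac{4\pi m\sqrt n}{bN}\right),\label{eq:Delta}\\
\cP=\sum_p\Delta_{k_1}(p)\Delta_{k_2}(p)\frac{G(\sqrt p)\log p}{\cL\sqrt p}.\label{eq:P}
\end{gather}

\begin{prop}\label{prop:average}
Assume GRH. There is a number $A_N$, independent of $\phi$, such that
\[
\cD_N(\phi)=\hphi(0)-\int_0^\infty\hphi(y)\,dy+A_N\Pi(\phi)-\cP+O(\cL^{-1}).
\]
\end{prop}

We first approximate the natural average by a weighted one, following \cite{ILS99}.

\begin{lemma}\label{lem:weights}
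Assume GRH. Uniformly for $f\in H_k^*(N)$,
\[
w_f:=\omega_f\sum_{m\le Y}\frac{\lambda_f(m^2)}m=\frac{1+O(Y^{-1/3})}{|H_k^*(N)|}.
\]
\end{lemma}

\begin{proof}
GRH for $L(s,\sym^2f)$ gives $Z(s,f)^{\pm1}\ll_\eta(N|s|)^\eta$ in $\Re s\ge3/5$, for every $\eta>0$ \cite[Theorem 5.19]{IK}. Apply Perron's formula to $Z(1+s,f)$, truncated at height $Y$, and move the line of integration to $\Re s=-2/5$. For every $\eta>0$ this gives
\[
\sum_{m\le Y}\frac{\lambda_f(m^2)}m=Z(1,f)+O_\eta(Y^{-2/5}N^\eta)=Z(1,f)\left(1+O_\eta(Y^{-2/5}N^{2\eta})\right).
\]
Take $\eta=\epsilon/30$, and use \eqref{eq:dimension} and $Z_N(1,f)=1+O(1/N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
By Lemma \ref{lem:weights} and \eqref{eq:trivial},
\begin{equation}\label{eq:weighted}
\cD_N(\phi)=\sum_{(f,g)\in H(N)}w_fw_gD(f\ot g;\phi)+O(Y^{-1/3}\log N).
\end{equation}
Now insert \eqref{eq:explicit}. Its first two terms and its error term give $\hphi(0)+A_N\Pi(\phi)+O(\cL^{-1})$, where $A_N=2\sum_{f,g}\delta(f,g)w_fw_g$.

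The two sums over primes involve only $\lambda_f(n)$ and $\lambda_g(n)$ with $n\le R^\sigma$. For such $n$, the bounds \eqref{eq:Weil} and \eqref{eq:Jsmall} show that \eqref{eq:Delta} converges absolutely, and that
\begin{equation}\label{eq:Deltabound}
\Delta_k(n)\ll Y^2n^{1/2}N^{-3/2}\ll Y^2N^{\sigma-3/2}\le N^{-1/4}.
\end{equation}
The forms of level $1$ in Lemma \ref{lem:Petersson} lie in a fixed finite set, and have $\omega_f\ll1/N$. Hence for $N\nmid n$,
\begin{equation}\label{eq:trace}
\sum_{f\in H_k^*(N)}w_f\lambda_f(n)=\sum_{m\le Y}\frac{\delta(m^2,n)}m+\Delta_k(n)+O\left(\frac{\tau(n)Y}N\right).
\end{equation}

Taking $n=p^2$, we get $\sum_fw_f(\lambda_f(p^2)-1)=-1+O(p^{-1}+Y^{-1/3})$. By Mertens' estimate $\sum_{p\le x}p^{-1}\log p=\log x+O(1)$, the second sum in \eqref{eq:explicit} thus has weighted average
\[
\sum_p\frac{G(p)\log p}{\cL p}+O(\cL^{-1})=\int_0^\infty\hphi(y)\,dy+O(\cL^{-1}).
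\]

Taking $n=p$, we get
\[
\sum_{f,g}w_fw_g\lambda_f(p)\lambda_g(p)=\Delta_{k_1}(p)\Delta_{k_2}(p)+O(Y^3N^{\sigma-5/2}).
\]
Since $\sum_{p\le R^\sigma}p^{-1/2}\log p\ll N^\sigma$, this error contributes $O(Y^3N^{2\sigma-5/2})=O(N^{-7\epsilon})$. The term $p=N$ of \eqref{eq:P} is $O(1/N)$ by \eqref{eq:Deltabound}. So the first sum in \eqref{eq:explicit} has weighted average $\cP+O(N^{-7\epsilon})$.
\end{proof}

\section{Mean values of Kloosterman sums}\label{sec:kloosterman}

In this section we remove the primes and the Kloosterman sums from $\cP$. What remains is expressed through
\begin{equation}\label{eq:I}
K(t)=\pi i^{k_1+k_2}J_{k_1-1}(t)J_{k_2-1}(t),
\qquad
I(y)=\frac2\cL\int_0^\infty K(t)\sum_{r\ge1}G\left(\frac{ryNt}{4\pi}\right)dt.
\end{equation}

\begin{prop}\label{prop:diagonal}
Assume GRH, and write $m=(m_1,m_2)$. Then
\begin{equation}\label{eq:diagonal}
\cP=\sum_{m_1,m_2\le Y}\frac m{m_1^2m_2^2}\sum_{n\ge1}h(n)\,I\left(\frac nm\right)+O(N^{-\epsilon}),
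\end{equation}
where the numbers $h(n)=h(n;m_1,m_2,N)$ are independent of $\phi$ and satisfy
\begin{equation}\label{eq:h}
\sum_{n\ge1}h(n)=\delta(m_1m_2,1),\qquad\sum_{n\ge1}|h(n)|\,n^{1/8}\ll(m_1m_2)^{1/2}.
\end{equation}
\end{prop}

To begin the proof, multiply out \eqref{eq:P}:
\begin{equation}\label{eq:expanded}
\cP=\sum_{m_1,m_2\le Y}\ \sum_{b_1,b_2\ge1}\ \sum_pF(p)V(p)\log p.
\end{equation}
Here $F$ and $V$ depend on $m_1,m_2,b_1,b_2$, and are given by
\begin{align*}
F(a)&=S(m_1^2,a;b_1N)\,S(m_2^2,a;b_2N),\\
V(x)&=\frac{4\pi^2i^{k_1+k_2}}{m_1m_2b_1b_2N^2}\,
J_{k_1-1}\left(\frac{4\pi m_1\sqrt x}{b_1N}\right)
J_{k_2-1}\left(\frac{4\pi m_2\sqrt x}{b_2N}\right)\frac{G(\sqrt x)}{\cL\sqrt x}.
\end{align*}
The function $F$ has period $b_1b_2N$, and $V$ is supported in $[R^{-\sigma},R^\sigma]$. By \eqref{eq:Weil}, \eqref{eq:Jsmall} and \eqref{eq:G},
\begin{equation}\label{eq:FV}
F(a)\ll Y^2N(b_1b_2)^{(1+\epsilon)/2},
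\qquad
|V(x)|+|xV'(x)|\ll\frac{\sqrt x}{(b_1b_2)^2N^4}.
\end{equation}

\subsection{Summing over primes}
The following standard consequence of GRH uses nothing about $F$ except its size and period.

\begin{lemma}\label{lem:periodic}
Assume GRH. If $\Phi:\mathbb Z\to\mathbb C$ has period $q$ and $|\Phi|\le1$, then for all $x>0$,
\[
\sum_{p\le x}\Phi(p)\log p=\mean\Phi x+O\left(q^{1/2-\epsilon}x^{1/2+2\epsilon}\right).
\]
\end{lemma}

\begin{proof}
For $x\le q$ the sum and the main term are both $O(x)$, which suffices. Let $x>q$. On the reduced classes write $\Phi=\sum_{\chi\,(q)}a_\chi\chi$. The principal character $\chi_0$ has coefficient $\mean\Phi$. Parseval's identity gives $\sum|a_\chi|^2\le1$, so $\sum|a_\chi|\le\sqrt q$. Under GRH \cite[Theorem 13.7]{MV},
\[
\sum_{p\le x}\chi(p)\log p=\delta(\chi,\chi_0)x+O(\sqrt x\log^22x).
\]
The primes dividing $q$ contribute at most $\log q$. The total error is thus $O(\sqrt{qx}\log^22x)$, which suffices since $q<x$.
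\end{proof}

By Lemma \ref{lem:periodic}, partial summation and \eqref{eq:FV}, the sum over $p$ in \eqref{eq:expanded} differs from $\mean F\int_0^\infty V$ by
\[
\ll Y^2N(b_1b_2)^{(1+\epsilon)/2}\,\frac{(b_1b_2N)^{1/2-\epsilon}}{(b_1b_2)^2N^4}\int_0^{R^\sigma}x^{2\epsilon}\,dx
\ll\frac{Y^2N^{2\sigma-5/2+5\epsilon}}{(b_1b_2)^{1+\epsilon/2}}.
\]
Since $Y^4N^{2\sigma-5/2+5\epsilon}=N^{-\epsilon}$, we obtain
\begin{equation}\label{eq:means}
\cP=\sum_{m_1,m_2\le Y}\ \sum_{b_1,b_2\ge1}\mean F\int_0^\infty V(x)\,dx+O(N^{-\epsilon}).
\end{equation}

\subsection{Prime power moduli}
The next lemma contains all that we need in order to compute $\mean F$.

\begin{lemma}\label{lem:local}
Let $q\ge1$ be a power of the prime $\ell$.
\begin{enumerate}
\item[(i)] If $\ell$ divides exactly one of $n$ and $a$, then $S(n,a;q)=\mu(q)$.
\item[(ii)] For every $n$ we have $\mean{S(n,\cdot\,;q)}=\mu(q)c_q(n)/\varphi(q)$.
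\item[(iii)] If $q>1$ and $\ell\nmid n_1n_2$, then
\[
\mean{S(n_1,\cdot\,;q)S(n_2,\cdot\,;q)}=\frac{q\,c_q(n_1-n_2)-\mu(q)^2}{\varphi(q)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume by symmetry that $\ell\mid n$. Then $x\mapsto n\bar x+ax$ maps reduced classes to reduced classes. It is injective, because $(n\bar x+ax)-(n\bar y+ay)\equiv(x-y)(a-n\bar x\bar y)$. Hence the sum equals $c_q(1)=\mu(q)$.

For (ii), note that $a\mapsto e(ax/q)$ has mean $\mu(q)/\varphi(q)$ whenever $(x,q)=1$.

For (iii), the sum of the product over \emph{all} classes $a$ modulo $q$ is $q\,c_q(n_1-n_2)$, by orthogonality of additive characters. By (i), the classes divisible by $\ell$ contribute $(q/\ell)\mu(q)^2=\mu(q)^2$.
\end{proof}

\subsection{The terms with $m_1b_2\ne m_2b_1$}
We show that these terms of \eqref{eq:means} are negligible. By \eqref{eq:FV}, every term satisfies
\begin{equation}\label{eq:term}
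\mean F\int_0^\infty V(x)\,dx\ll Y^2N^{3\sigma-3}(b_1b_2)^{-4/3}.
\end{equation}
We gain a factor $N$ over this bound in each of two cases.

Suppose first that $N\nmid b_1b_2(m_1^2b_2^2-m_2^2b_1^2)$. By \eqref{eq:twisted},
\[
\mean F=\mean{S(m_1^2\bar b_1^{\,2},\cdot\,;N)S(m_2^2\bar b_2^{\,2},\cdot\,;N)}
\mean{S(m_1^2\bar N^2,\cdot\,;b_1)S(m_2^2\bar N^2,\cdot\,;b_2)}.
\]
The first mean is $-(N+1)/(N-1)$ by Lemma \ref{lem:local}(iii), and the second is $O(Y^2(b_1b_2)^{(1+\epsilon)/2})$ by \eqref{eq:Weil}. So \eqref{eq:term} holds with an extra factor $1/N$.

The remaining pairs $(b_1,b_2)$ are sparse. Either $N\mid b_1b_2$, or $N$ divides one of the non-zero integers $m_1b_2\pm m_2b_1$. In the second event the larger of $b_1,b_2$ is at least $N/(2Y)$, and lies in one of two classes modulo $N$ determined by the smaller. For fixed $m_1,m_2$, the sum of $(b_1b_2)^{-4/3}$ over all these pairs is therefore $\ll(N/Y)^{-4/3}\le1/N$.

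Altogether the terms with $m_1b_2\ne m_2b_1$ contribute $\ll Y^4N^{3\sigma-4}\le N^{-1/4}$.

\subsection{The terms with $m_1b_2=m_2b_1$}
Fix $m_1,m_2$, and write $m_j=md_j$ with $(d_1,d_2)=1$. The terms in question are those with $b_j=rd_j$ for some $r\ge1$. Both Bessel functions now have the argument $t=4\pi m\sqrt x/(rN)$. Changing variables to $t$ gives
\begin{equation}\label{eq:rescaled}
\mean F\int_0^\infty V(x)\,dx
=\frac m{m_1^2m_2^2}\,\rho(r)\,\frac2\cL\int_0^\infty K(t)\,G\left(\frac{rNt}{4\pi m}\right)dt,
\qquad\rho(r):=\frac{\mean F}{rN}.
\end{equation}

\begin{lemma}\label{lem:rho}
We have $\rho(r)=\sum_{n\mid r}h(n)$ for a function $h$ satisfying \eqref{eq:h}.
\end{lemma}

\begin{proof}
Given a prime $\ell$, let $q,q_1,q_2$ be the largest powers of $\ell$ dividing $rN,b_1N,b_2N$, and write $b_jN=q_ju_j$. By \eqref{eq:twisted},
\[
\rho(r)=\prod_\ell\rho_\ell(r),\qquad
\rho_\ell(r)=\frac1q\mean{S(m_1^2\bar u_1^2,\cdot\,;q_1)\,S(m_2^2\bar u_2^2,\cdot\,;q_2)}.
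\]
If $\ell\nmid m_1m_2$, which includes the case $\ell=N$, then $q_1=q_2=q$ and $m_1u_2=m_2u_1$. The two Kloosterman sums coincide, and Lemma \ref{lem:local}(iii) gives
\begin{equation}\label{eq:good}
\rho_\ell(r)=1-\frac{\delta(q,\ell)}{\ell(\ell-1)},
\end{equation}
which is also trivially true for $q=1$. If $\ell\mid m_1m_2$, say $\ell\mid m_1$, then parts (i) and (ii) give
\begin{equation}\label{eq:bad}
\rho_\ell(r)=\frac{\mu(q_1)\mu(q_2)\,c_{q_2}(m_2^2)}{q\,\varphi(q_2)}.
\end{equation}
When $\ell^2\mid r$, the value \eqref{eq:good} is $1$ and the value \eqref{eq:bad} is $0$. In both cases, then, $|\rho_\ell(r)|\le1$ and $\rho_\ell(r)$ depends on $r$ only through $(r,\ell^2)$.

Put $h_\ell(0)=\rho_\ell(1)$ and $h_\ell(j)=\rho_\ell(\ell^j)-\rho_\ell(\ell^{j-1})$ for $j\ge1$. Then $h_\ell(j)=0$ for $j\ge3$, and $h_\ell(0)=1$ for $\ell\nmid m_1m_2N$. For $n=\prod_\ell\ell^{j_\ell}$ define $h(n)=\prod_\ell h_\ell(j_\ell)$, so that $\rho(r)=\sum_{n\mid r}h(n)$.

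The sum $\sum_j|h_\ell(j)|\ell^{j/8}$ is $1+O(\ell^{-7/4})$ in the case \eqref{eq:good}, and at most $5\ell^{1/4}$ in the case \eqref{eq:bad}. Multiplying over $\ell$ gives the bound in \eqref{eq:h}. Finally,
\[
\sum_{n\ge1}h(n)=\prod_\ell\rho_\ell(\ell^2)=\delta(m_1m_2,1).\qedhere
\]
\end{proof}

Insert Lemma \ref{lem:rho} in \eqref{eq:rescaled}, sum over $r$, and replace $r$ by $nr$. The rearrangement is justified because $\sum_r|G(rz)|\ll R^{\sigma/2}/z$ for $z>0$, while $\int_0^\infty|K(t)|\,dt/t$ and $\sum|h(n)|$ are finite. This gives \eqref{eq:diagonal} and proves Proposition \ref{prop:diagonal}.\qed

\section{Beyond $(-1,1)$: the secondary term}\label{sec:secondary}

In this section we evaluate $\cP$, up to a multiple of $\Pi(\phi)$.

\begin{prop}\label{prop:secondary}
Assume GRH. There is a number $B_N$, independent of $\phi$, such that
\[
\cP=B_N\Pi(\phi)-\int_1^\infty\hphi(v)\,dv+O(\cL^{-1}).
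\]
\end{prop}

The secondary term originates in the term $-\frac12G(z)$ of the next lemma.

\begin{lemma}\label{lem:trapezoid}
Uniformly for $z>0$,
\[
\sum_{r\ge1}G(rz)=\frac{\cL\,\Pi(\phi)}z-\frac12G(z)+O(\cL^{-1}).
\]
\end{lemma}

\begin{proof}
Let $G_z(u)=G(uz)$. By \eqref{eq:G}, $G_z''(u)\ll\cL^{-1}u^{-2}$. The trapezoid rule on each interval $[r,r+1]$ therefore gives
\[
\sum_{r\ge1}G_z(r)=\int_1^\infty G_z(u)\,du+\frac12G(z)+O(\cL^{-1}).
\]
Also by \eqref{eq:G}, $G_z(u)=G(z)+O(|\log u|/\cL)$, so $\int_0^1G_z=G(z)+O(\cL^{-1})$. The lemma follows, since $\int_0^\infty G_z=\cL\,\Pi(\phi)/z$ by \eqref{eq:Pi}.
\end{proof}

\begin{lemma}\label{lem:I}
Let $\kappa_N=\frac{8\pi}N\int_0^NK(t)\,\frac{dt}t$. Uniformly for $y\ge1/Y$,
\[
I(y)=\frac{\kappa_N}y\,\Pi(\phi)-\int_1^\infty\hphi(v)\,dv+O\left(\frac{1+|\log y|}\cL\right).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Jsmall} and \eqref{eq:Jlarge}, for all even weights,
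\begin{equation}\label{eq:K}
K(t)\ll t^2\quad(t\le1),\qquad K(t)=\frac{1-\sin2t}t+O(t^{-2})\quad(t\ge1).
\end{equation}
In particular $\int_0^N|K(t)|\,dt\ll\cL$. For $t>N$ we have $yNt/(4\pi)>R^{\sigma/2}$, so the sum over $r$ in \eqref{eq:I} vanishes. For $t\le N$ we apply Lemma \ref{lem:trapezoid} with $z=yNt/(4\pi)$. By the mean value theorem and \eqref{eq:parameters},
\[
G(z)=\hphi\left(1+\frac{\log t}\cL\right)+O\left(\frac{1+|\log y|}\cL\right).
\]
It follows that
\[
I(y)=\frac{\kappa_N}y\,\Pi(\phi)-\frac1\cL\int_0^NK(t)\,\hphi\left(1+\frac{\log t}\cL\right)dt+O\left(\frac{1+|\log y|}\cL\right).
\]
Insert \eqref{eq:K} in the last integral. The range $t\le1$ and the term $O(t^{-2})$ contribute $O(1)$. So does the term with $\sin2t$, after one integration by parts. What is left is
\[
\int_1^N\hphi\left(1+\frac{\log t}\cL\right)\frac{dt}t=\cL\int_1^\infty\hphi(v)\,dv,
\]
because $1+\log N/\cL>\sigma$.
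\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:secondary}]
Apply Lemma \ref{lem:I} to each $I(n/m)$ in \eqref{eq:diagonal}. The first terms add up to $B_N\Pi(\phi)$, where
\[
B_N=\kappa_N\sum_{m_1,m_2\le Y}\frac{m^2}{m_1^2m_2^2}\sum_{n\ge1}\frac{h(n)}n.
\]
The second terms add up to $-\int_1^\infty\hphi$, by the identity in \eqref{eq:h}. Since $1+|\log(n/m)|\ll(mn)^{1/8}$, the bound in \eqref{eq:h} shows that the errors add up to
\[
\ll\frac1\cL\sum_{m_1,m_2\ge1}\frac{m^{9/8}}{(m_1m_2)^{3/2}}
\le\frac1\cL\sum_{m,d_1,d_2\ge1}\frac1{m^{15/8}(d_1d_2)^{3/2}}\ll\frac1\cL.\qedhere
\]
\end{proof}

\section{Eliminating the poles: proof of Theorem \ref{thm:main}}\label{sec:poles}

In this section we show that the multiples of $\Pi(\phi)$ cancel, without evaluating $A_N$ or $B_N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $C_N=A_N-B_N$. Propositions \ref{prop:average} and \ref{prop:secondary}, together with \eqref{eq:W}, give
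\begin{equation}\label{eq:almost}
\cD_N(\phi)=\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx+C_N\Pi(\phi)+O(\cL^{-1}).
\end{equation}
The number $C_N$ depends only on $N,k_1,k_2,\epsilon$. Thus \eqref{eq:almost} holds, with the same $C_N$, for every test function whose transform is supported in $(-\sigma,\sigma)$.

Choose $0<\sigma_0<\sigma_1<\sigma$ with $\supp\hphi\subset[-\sigma_0,\sigma_0]$. Fix a non-zero test function $\psi$ such that $\widehat\psi$ is non-negative and supported in $\sigma_1<|y|<\sigma$. By \eqref{eq:Pi},
\[
\Pi(\phi)\ll N^{\sigma_0},\qquad\Pi(\psi)\gg N^{\sigma_1}.
\]
By \eqref{eq:trivial}, $\cD_N(\psi)\ll\log N$. Applying \eqref{eq:almost} to $\psi$, we conclude that $C_N\Pi(\psi)\ll\log N$. Hence
\[
C_N\Pi(\phi)\ll N^{\sigma_0-\sigma_1}\log N\ll\cL^{-1},
\]
and \eqref{eq:almost} for $\phi$ is the assertion of the theorem.
\end{proof}

\begin{rem}
It matters that the weights were introduced in \eqref{eq:weighted}, before the explicit formula. When $f=g$, the polar term and the sum over primes in \eqref{eq:explicit} can each be nearly as large as $N^\sigma$, although their difference is $O(\log N)$. Changing the weights in the sum over primes alone produces the error term $N^{\sigma-1+o(1)}Y^{-1/2}$ of \cite{Sha}, which is the source of the exponent $29/28$.
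\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:nonvanishing}]
Let $u$ be smooth, real and even, with support in $(-5/8,5/8)$ and integral $1$. Then $\phi=\widehat u^{\,2}$ is a non-negative test function with $\phi(0)=1$ and $\hphi=u*u$. The functional equation has sign $+1$, so $D(f\ot g;\phi)\ge2$ whenever $L(1/2,f\ot g)=0$. By Theorem \ref{thm:main}, the proportion of such pairs is at most $\frac12\big(\hphi(0)-\int_0^1\hphi\big)+o(1)$. Now let $u$ tend in $L^2$ to $\frac45$ times the indicator function of $[-5/8,5/8]$. Then $\hphi(y)\to\frac45-\frac{16}{25}y$ uniformly on $[0,1]$, and the bound tends to $4/25$.
\end{proof}

\end{document}
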